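\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\hd}[1]{\underline{#1}}
\newcommand{\by}[1]{\xrightarrow{\;#1\;}}

\title{A Short Proof of Exponential Lower Bounds for\\
Synchronizing Word Lengths in Partial Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Bondt, Don and Zantema proved that a transitive partial automaton on $n$ states may need
$\Omega(2^{2n/5}/n)$ steps to synchronize carefully if it has three symbols, and
$\Omega(2^{n/3}/n^{3/2})$ steps if it has two. They obtained smaller exponential bounds for
automata with one undefined transition. Ryzhikov later found simpler constructions for the
first two bounds and removed their polynomial factors.

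We derive all of these bounds from a single automaton, by a short counting argument.
The automaton is transitive, has two symbols and one undefined transition, and needs
$\Omega(3^{n/3})$ steps. By an upper bound of Rystsov, the base $3^{1/3}$ is optimal.
\end{abstract}

\section{Introduction and Preliminaries}

A \emph{partial finite automaton (PFA)} has a finite set $Q$ of states and a finite alphabet
$\Sigma$, each symbol of which acts on $Q$ as a partial map. We write $qw$ for the state reached
from $q$ by reading the word $w$ from left to right, and $qw=\bot$ if some step is undefined.
If $w$ is defined on every state of $S\subseteq Q$, we put $Sw=\{qw\mid q\in S\}$.
The word $w$ is \emph{carefully synchronizing} if it is defined on all of $Q$ and $|Qw|=1$;
a PFA that has such a word is called carefully synchronizing too. A PFA is \emph{transitive}
if every state can be reached from every other state.

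For automata without undefined transitions, \v{C}ern\'y's conjecture says that a shortest
synchronizing word has length at most $(n-1)^2$, where $n=|Q|$. We will use the synchronizing
word of his extremal example \cite{C64}:
\begin{quote}
Let $a$ permute a set $C$ of $k\geq 2$ states in one cycle. Let $z$ send one state $q\in C$
to $qa$ and fix the other states of $C$. Then $z(a^{k-1}z)^{k-2}$ maps $C$ to a single state.
\end{quote}

Undefined transitions make exponential lengths possible. Rystsov \cite{R80} showed that, for
every $\varepsilon>0$ and regardless of the alphabet, shortest carefully synchronizing words have
length $O((3+\varepsilon)^{n/3})$, and that $\Omega((3-\varepsilon)^{n/3})$ is attained.
Martyugin \cite{M10} reached $\Omega(3^{n/3})$ with linearly many symbols. The first exponential
lower bound for two symbols is due to Vorel \cite{V16}.

The main asymptotic results of de Bondt, Don and Zantema \cite[Section 7]{BDZ19} are the
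following lower bounds, all for transitive PFAs.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|l|c|c|}
\hline
 & \mbox{three symbols} & \mbox{two symbols}\\
\hline
\mbox{any number of undefined transitions} & \Omega(2^{2n/5}/n) & \Omega(2^{n/3}/n^{3/2})\\
\mbox{one undefined transition} & \Omega(3^{n/7}) & \Omega(2^{n/5})\\
\hline
\end{array}
\]
Their proof simulates a two-parameter family of string rewrite systems, estimates a linear
recurrence and optimizes the parameters. An alphabet reduction then gives the binary case, and
a further construction gives the second row.

The simplest proof for the first row that we know of is by Ryzhikov \cite{R25}, who obtained
$4^{(n-4)/5}$ for three symbols and $2^{(n-4)/3}$ for two. His ternary PFA is a counter in
base $4$, with four rows of states for the digits, a fifth row for storage, and a few control
states. His binary PFA is a modification of it, in which a sixth row takes over the task of the
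start symbol. These two theorems do not address transitivity or the number of undefined
transitions.

In this paper one binary PFA gives the bound $\Omega(3^{n/3})$ for all four entries of the table.
It consists of three rows of states for the digits and two more states. It needs no marker or
storage row, no start symbol and no alphabet reduction. Several ingredients are borrowed.
Counting in base $3$ with three states per digit underlies the known bounds for large alphabets;
see the account in \cite{R25}. Encoding a cyclically shifted string by a set of states is done
in \cite{BDZ19}. Two symbols that shift in opposite directions, one of which initializes the
counter when repeated, appear in \cite{R25}. We also mention that de Bondt \cite{B18} obtained
$\Omega((3-\varepsilon)^{n/3})$ with two symbols for a different problem, in which only a chosen
subset of $Q$ has to be synchronized.

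What is new is that a premature carry is not forbidden. It merely leaves behind a digit that acts
as a wall, which shortens the counter. The same wall marks the low end of the counter, so there is
only one thing to enforce: a wall cannot be passed from the right.

Section \ref{sec:binary} describes the counter and the PFA. Section \ref{sec:main} deduces the
bounds for all $n$, and Section \ref{sec:concl} concludes. Apart from \v{C}ern\'y's word, the
proofs use no earlier results.

\section{Exponential Bounds for PFAs on Two Symbols}
\label{sec:binary}

Fix $k\geq 3$. We first describe a process on a circular tape, and show that it can finish, but
only after exponentially many steps. Then we translate it into a PFA on $3k+2$ states.

\subsection{Rewriting a Circular Tape}

A \emph{tape} is a circle of $k$ cells, one of which is scanned by a \emph{head}. The scanned cell
holds $0$, $1$, $2$, $3$ or $*$, and every other cell holds $0$, $1$ or $2$. We write a tape as a
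string, up to rotation, with the scanned cell underlined. The symbol $a$ moves the head to the
right and the symbol $b$ moves it to the left, by the rules
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l@{\qquad\quad}l@{\quad}l}
\hd{3}\;y \by{a} 0\;\hd{y+1}, & \hd{x}\;y \by{a} 1\;\hd{y+1} & \mbox{for } x\neq 3,\\
0\;\hd{x} \by{b} \hd{0}\;x', & 1\;\hd{x} \by{b} \hd{*}\;x' & \mbox{for } x\neq *,
\end{array}
\]
where $x'=\min(x,2)$. A tape is \emph{final} if the left neighbour of the scanned cell holds $2$.
So $a$ can always be applied, and $b$ can be applied unless the tape is final or the head
scans $*$.

The digit $1$ is the wall. A head that enters it from the right turns it into $*$, and the only
possible next step is back to the right, which restores the $1$.

Let $T_j=0^j\,\hd{2}\,1^{k-1-j}$ for $0\leq j\leq k-1$. The process starts from
$T_0=\hd{2}\,1^{k-1}$.

\begin{lemma}\label{lem:reach}
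Some word $u$ rewrites $T_0$ to the final tape $\hd{0}\,0^{k-2}\,2$.
\end{lemma}

\begin{proof}
Put $v_0=ba$ and $v_{j}=b\,v_{j-1}^3\,a$. For $0\leq j\leq k-2$ and $x\in\{0,1,2\}$, the word $v_j$
rewrites $1\,0^j\,\hd{x}$ to $1\,0^j\,\hd{x+1}$ and changes no other cell. This is clear for $j=0$,
and for $j\geq1$ induction gives
\[
1\,0^{j}\,\hd{x} \by{b} 1\,0^{j-1}\,\hd{0}\,x \by{v_{j-1}^3} 1\,0^{j-1}\,\hd{3}\,x
\by{a} 1\,0^{j}\,\hd{x+1}.
\]
Hence $v_ja$ rewrites $T_j$ to $T_{j+1}$, and we can take
$u=v_0a\,v_1a\cdots v_{k-2}a\,b^{k-1}$.
\end{proof}

The next lemma says that the threefold repetition in $v_j$ cannot be avoided.

\begin{lemma}\label{lem:slow}
If $w$ rewrites $T_0$ to a final tape, then $b$ occurs at least $3^{k-3}$ times in $w$.
\end{lemma}

\begin{proof}
As $a$ rewrites $T_0$ to itself, we may assume that $w$ starts with $a$. The \emph{position} of
the head is the number of $a$'s minus the number of $b$'s read so far, not reduced modulo $k$.
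The \emph{record} is the largest position so far, and the \emph{lag} is the record minus the
position. At every moment, and for $1\leq i\leq k-1$,
\begin{equation}\label{eq:lag}
\mbox{if the $i$-th cell to the right of the head holds $2$, then the lag is at least $i$.}
\end{equation}
Indeed, $T_0$ has no such cell. A step $b$ raises both $i$ and the lag by one, and can create a new
such cell only at $i=1$. A step $a$ lowers $i$ by one and the lag by at most one, and creates no
new such cell.

By \eqref{eq:lag}, the lag is at least $k-1$ when the tape is final. Cut $w$ off at the first
moment when the lag equals $k-1$, and shift all positions so that the head ends at position $0$,
with record $k-1$. Since $w$ starts with $a$, the head starts below position $k-1$. Let $s<t$ be
the moments of its first visits to positions $k-2$ and $k-1$. From $s$ on the record is at least
$k-2$, and before the last step the lag is at most $k-2$. So from $s$ on the head stays within the
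positions $0,\ldots,k-1$. These belong to $k$ distinct cells, which we number accordingly.
From $s$ on, and for $1\leq j\leq k-2$,
\begin{equation}\label{eq:three}
\mbox{the head leaves cell $j$ to the right only when that cell holds $3$.}
\end{equation}
Otherwise it would leave a wall in cell $j$, and could not end in cell $0$.

Let $N_j$ be the number of moves from cell $j$ to cell $j-1$ between $s$ and $t$. At moment $s$,
cell $k-2$ does not hold $3$: either the tape is $T_0$, or the cell has just been entered by a step
$a$ taken at lag $0$, and then it did not hold $2$ before, by \eqref{eq:lag}. So by
\eqref{eq:three} the next move is to the left, and $N_{k-2}\geq1$.

Now let $1\leq j\leq k-3$, and consider one of the $N_{j+1}$ moves from cell $j+1$ to cell $j$.
By \eqref{eq:three} it does not produce $*$, so cell $j$ then holds $0$. The head returns to cell
$j+1$ before $t$, and by \eqref{eq:three} cell $j$ must first be raised to $3$. Its content goes up
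only when the head comes back from cell $j-1$, and then by one. So the head moves from $j$ to $j-1$
at least three times before it returns to $j+1$. Hence $N_j\geq 3N_{j+1}$, and $N_1\geq 3^{k-3}$.
\end{proof}

\subsection{Construction of the Binary PFA}

The PFA $\mathcal{A}_k$ has the $3k+2$ states
\[
Q=\bigl(\{0,\ldots,k-1\}\times\{0,1,2\}\bigr)\cup\{(0,3),\,(0,*)\}.
\]
We call $i$ the \emph{column} of the state $(i,x)$. This state expresses that the $i$-th cell to
the right of the head holds $x$. The transitions are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|r@{\;=\;}ll|}
\hline
(i,x)a & (i-1,x) & \mbox{for } i\geq 2\\
(1,x)a & (0,x+1) & \\
(0,3)a & (k-1,0) & \\
(0,x)a & (k-1,1) & \mbox{for } x\neq 3\\
\hline
(i,x)b & (i+1,\min(x,2)) & \mbox{for } i\leq k-2,\ x\neq *\\
(0,*)b & \bot & \\
(k-1,0)b & (0,0) & \\
(k-1,1)b & (0,*) & \\
(k-1,2)b & (k-1,2) & \\
\hline
\end{array}
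\]
We call the last transition the \emph{loop}. Modulo $k$, the symbol $a$ lowers the column by one,
and $b$ raises it by one except on the loop.

For a tape $T=\hd{x_0}\,x_1\cdots x_{k-1}$, let $S(T)=\{(i,x_i)\mid 0\leq i\leq k-1\}$. Apart from
the loop, the table just restates the rules. So if a symbol rewrites $T$ to $T'$, then it maps
$S(T)$ bijectively onto $S(T')$ without using the loop. If the head of $T$ scans $*$, then $b$ is
not defined on all of $S(T)$.

\begin{proposition}\label{prop:Ak}
The PFA $\mathcal{A}_k$ is transitive and carefully synchronizing, and each of its carefully
synchronizing words has length at least $3^{k-3}$.
\end{proposition}

\begin{proof}
Let $C=S(T_0)=\{(0,2),(1,1),\ldots,(k-1,1)\}$. A carefully synchronizing word is defined on $C$,
so its action on $C$ follows the rules as long as no final tape has been reached. It cannot do so
until the end, because every $S(T)$ has $k$ elements. Hence one of its prefixes rewrites $T_0$ to a
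final tape, and Lemma \ref{lem:slow} gives the bound.

Next we find such a word. The symbol $a$ permutes $C$ in one cycle. Within $k$ steps it takes any
state to $(k-1,1)\in C$ or to $(k-1,0)$, and $(k-1,0)a^k=(k-1,1)$. Thus $Qa^{2k}=C$.
Let $z=uba^m$, where $u$ is the word of Lemma \ref{lem:reach}, and $m\geq2k$ is chosen so that the
numbers of $a$'s and $b$'s in $z$ agree modulo $k$. Then $z$ is defined on $C$ and maps $C$ into
$C$. Exactly one state $q\in C$ passes through the loop, and it does so once, at the $b$ that
follows $u$. So $z$ lowers the column of $q$ by one modulo $k$, and preserves the columns of the
other states of $C$. Since $C$ has one state in each column, $z$ sends $q$ to $qa$ and fixes the
rest of $C$. By \v{C}ern\'y's example, $a^{2k}z(a^{k-1}z)^{k-2}$ is carefully synchronizing.

Finally, every state leads to the cycle $C$, and every state outside $C$ is reached from it:
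for $1\leq i\leq k-1$,
\begin{align*}
(0,2)b^i&=(i,2), & (1,2)a&=(0,3), & (0,3)a^{k-i}&=(i,0),\\
(1,0)a&=(0,1), & (k-1,0)b&=(0,0), & (k-1,1)b&=(0,*).
\end{align*}
So $\mathcal{A}_k$ is transitive.
\end{proof}

\section{Main Asymptotic Results}
\label{sec:main}

It remains to cover the values of $n$ that are not of the form $3k+2$. As in \cite{BDZ19}, this is
done by splitting a state.

\begin{theorem}\label{thm:main}
For every $n\geq 11$ there is a transitive, carefully synchronizing PFA with $n$ states, two symbols
and exactly one undefined transition, whose shortest carefully synchronizing word has length at
least $3^{(n-13)/3}$.
\end{theorem}

\begin{proof}
Write $n=3k+2+r$ with $k\geq3$ and $r\in\{0,1,2\}$, so that $k-3\geq(n-13)/3$. For each $x$ with
$0\leq x<r$, add to $\mathcal{A}_k$ a copy of the state $(k-1,1)$ with the same outgoing
transitions, and redirect the $a$-transition of $(0,x)$ to this copy. The original state is still
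entered from $(0,2)$, so the new PFA is transitive. Its only undefined transition is $(0,*)b$.

Identifying the copies with the original gives back $\mathcal{A}_k$. So every carefully
synchronizing word of the new PFA is one of $\mathcal{A}_k$. Conversely, if $w$ carefully
synchronizes $\mathcal{A}_k$, then $wa$ carefully synchronizes the new PFA. Now apply
Proposition \ref{prop:Ak}.
\end{proof}

\begin{corollary}\label{cor:all}
Both on two and on three symbols, there are transitive, carefully synchronizing PFAs with $n$ states
and one undefined transition whose shortest carefully synchronizing words have length
$\Omega(3^{n/3})$.
\end{corollary}

\begin{proof}
For two symbols this is Theorem \ref{thm:main}. For three, add a symbol that acts as $aa$. It is
defined everywhere, and it reduces the shortest length by a factor of at most $2$.
\end{proof}

We have $3^{1/3}>1.44$, while $2^{2/5}$, $2^{1/3}$, $3^{1/7}$ and $2^{1/5}$ are all less than
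$1.32$. So Corollary \ref{cor:all} implies the four bounds of \cite{BDZ19} listed in the
introduction, and it improves the two bounds of \cite{R25} by an exponential factor.

\section{Conclusions}
\label{sec:concl}

A ternary counter on a circular tape, in which a premature carry leaves a wall, gives all the main
asymptotic bounds of \cite{BDZ19} at once. The only estimate needed is $N_j\geq 3N_{j+1}$.

Combined with Rystsov's upper bound \cite{R80}, Theorem \ref{thm:main} shows that the largest length
of a shortest carefully synchronizing word of a binary PFA on $n$ states is $3^{n/3+o(n)}$. This is
the same growth rate as for arbitrary alphabets, and it persists for transitive PFAs with one
undefined transition. We do not know whether these restrictions cost more than a constant factor.

\begin{thebibliography}{9}

\bibitem{C64}
J.~\v{C}ern\'y, Pozn\'amka k homog\'ennym experimentom s kone\v{c}n\'ymi automatmi,
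\emph{Matematicko-fyzik\'alny \v{c}asopis} \textbf{14}(3) (1964) 208--216.

\bibitem{B18}
M.~de~Bondt, Subset synchronization of DFAs and PFAs, and some other results,
arXiv:1807.04661 (2018).

\bibitem{BDZ19}
M.~de~Bondt, H.~Don and H.~Zantema, Lower bounds for synchronizing word lengths in partial
automata, \emph{Int. J. Found. Comput. Sci.} \textbf{30}(1) (2019) 29--60; arXiv:1801.10436.

\bibitem{M10}
P.~V. Martyugin, A lower bound for the length of the shortest carefully synchronizing words,
\emph{Russian Mathematics (Iz. VUZ)} \textbf{54}(1) (2010) 46--54.

\bibitem{R80}
I.~Rystsov, Asymptotic estimate of the length of a diagnostic word for a finite automaton,
\emph{Cybernetics} \textbf{16}(2) (1980) 194--198.

\bibitem{R25}
A.~Ryzhikov, Careful synchronisation and the diameter of transformation semigroups with few
generators, arXiv:2506.13962 (2025).

\bibitem{V16}
V.~Vorel, Subset synchronization and careful synchronization of binary finite automata,
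\emph{Int. J. Found. Comput. Sci.} \textbf{27}(5) (2016) 557--578.

\end{thebibliography}

\end{document}
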